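\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Identifiability of quantum states from product bases]{Quadratically many product bases identify all quantum states of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every fixed $r$ there are $O(n^2)$ product bases whose outcome probabilities determine every $n$-qubit state of rank at most $r$ among all states. When $r$ is allowed to grow, $n^2\log n\cdot r^{O(\log\log r)}$ product bases are enough.

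We also show that no bound of the form $O(n^Cr^{2-\delta})$, with $\delta>0$, is possible. In particular, in dimension $d=2^n$, the number of local measurement settings cannot be reduced to $r\,\mathrm{polylog}\,d$.
\end{abstract}

\maketitle

\section{Introduction}

A state of $n$ qubits is a positive semidefinite matrix $\rho$ of trace $1$ acting on $(\CC^2)^{\otimes n}$. Measuring it in an orthonormal basis gives access to the numbers $v^*\rho v$, where $v$ runs over the basis. We ask how many bases are needed to identify all the states of rank at most $r$, when each basis must be a tensor product of orthonormal bases of $\CC^2$. Such \emph{product bases} correspond to measuring the qubits separately, and they are the settings used in experiments on low-rank tomography \cite{Rio}.

For arbitrary states the answer is $3^n$. A state of rank $r$ depends on fewer than $2r\cdot 2^n$ real parameters, and each basis gives $2^n$ numbers, so a parameter count allows $O(r)$ bases. If entangled bases are admitted, $O(r)$ of them do separate the states of rank at most $r$ \cite{KW}. A product basis, however, depends on only $2n$ parameters, far too few for a general position argument against a family of exponential dimension.

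Let $m(n,r)$ be the least number of product bases that determine every state of rank at most $r$ among all states. The bases are fixed in advance, and no exceptional set of states is allowed.

For bounded rank we prove (Theorem \ref{bounded}) that
$$m(n,r)\le c(r)\,n^2 .$$
Thus the number of bases is polynomial in $n$, with an exponent that does not depend on the rank.

For arbitrary rank we prove (Theorem \ref{anyrank}) that
$$m(n,r)\le (n+1)^2\log_2(2n)\,(2r+1)^{13\ell+16},\qquad
\ell=\big\lceil\log_2(\lfloor\log_2 r\rfloor+1)\big\rceil .$$
This is $n^{2+o(1)}$ when $\log r\,\log\log r=o(\log n)$, and it remains polynomial up to $r=n^{O(1/\log\log n)}$. Bounds of the same shape hold for almost every choice of the bases, if one only wants to separate the states of rank at most $r$ from each other (Theorem \ref{general}).

In the other direction, for every fixed $j$ and suitable ranks $r$ of order $n^j$, at least a constant times $nr^2$ product bases are necessary (Theorem \ref{lower}). So the parameter count gives the wrong power of $r$. For real pure states and real bases, the number needed to separate the states is exactly $n+1$ (Proposition \ref{real}).

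Two gaps remain. For fixed $r$ we do not decide between the orders $n$ and $n^2$, and we do not know whether the factor $r^{O(\log\log r)}$ can be replaced by a power of $r$. All the results concern exact probabilities; they give no estimate of the number of copies needed in an experiment.

Our method is to move a product basis along a curve whose monodromy exchanges the two basis vectors of each qubit independently. In the moving basis, the pattern of zero entries of any fixed matrix is invariant under the translations of $\{0,1\}^n$. For a matrix with few positive eigenvalues, this severely restricts the nonzero entries closest to the diagonal (Lemma \ref{ml}). A small family of tilts of the basis then detects one of these entries.

The last step uses ideas from polynomial identity testing. The principle that small rank forces a term of logarithmic support appears in \cite{ASS, FSS}. The isolation of a monomial by rounds of weights, which double the length of the blocks, follows \cite{AGKS}. Its combination with hashing, and the resulting exponent $\log\log r$, are modelled on \cite{FSS, GKS}. Those results do not apply directly, since our polynomials are not known to have small branching programs. We only control their supports, and we prove what is needed from that information.
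\smallskip

We close with the earlier work on the problem. Compressed sensing recovers states of rank $r$ from $r2^n\,\mathrm{poly}(n)$ Pauli expectation values \cite{GLF, Liu}, but it uses a single number from each setting. Numerical evidence that few product bases suffice, when all the outcomes are kept, was given in \cite{BDK, AKG}. For pure states, the cases of two and three qubits are treated in \cite{Ma}. Schemes with $2n+1$ product bases appear in \cite{PZD, VD, GA}. They recover general pure states, and may have exceptions. For instance, bases which differ from the computational one in a single qubit cannot separate $|0\cdots0\rangle\pm|1\cdots1\rangle$ when $n\ge2$. We refer to \cite{QWZ} for a recent survey. To our knowledge, for fixed $r\ge2$ the published bounds that hold for all states of rank $r$ are exponential in $n$.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, we denote by $\sd$ the symmetric difference, and we let $X,Y,Z$ be the Pauli matrices. Throughout the paper $n,r\ge1$, and
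$$M=\lfloor\log_2r\rfloor+1,\qquad q=2r+1 .$$

An orthonormal basis of $\CC^2$ is, up to phases, the eigenbasis of a nonzero traceless Hermitian matrix. So a product basis is given by $n$ such matrices $A_1,\dots,A_n$. For $J\subset[n]$, let $A_J$ be the tensor product with factor $A_i$ for $i\in J$ and the identity elsewhere. The matrices $A_J$ span the same space as the projectors on the $2^n$ basis vectors.

\begin{defn}
A complex matrix $\Delta$ of size $2^n$ is \emph{invisible} for a family of product bases if $\tr(\Delta A_J)=0$ for every basis of the family and every $J\subset[n]$.

Let $\cC_r$ be the union of the set of Hermitian matrices with at most $r$ positive eigenvalues and the set of complex matrices of rank at most $r$. A family of product bases is \emph{$r$-identifying} if no nonzero element of $\cC_r$ is invisible for it.
\end{defn}

The set $\cC_r$ is closed, and stable under multiplication by positive numbers. Two states $\rho,\rho'$ have the same outcome probabilities exactly when $\rho-\rho'$ is invisible. If $\rho$ has rank at most $r$, then $\rho-\rho'\in\cC_r$, because its Hermitian form is nonpositive on $\ker\rho$. Hence $m(n,r)$ is at most the size of any $r$-identifying family. This criterion is standard, see \cite{CHST}.

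We need one algebraic property of $\cC_r$.

\begin{prop}\label{block}
Let $\Delta\in\cC_r$, and let $u_1,\dots,u_k,v_1,\dots,v_k$ be real vectors. Assume that $u_\alpha^\top\Delta u_\beta=0$ for all $\alpha,\beta$, and that the matrix $G=(u_\alpha^\top\Delta v_\beta)$ is invertible. Then $k\le r$.
\end{prop}
\begin{proof}
This is clear if $\Delta$ has rank at most $r$. If $\Delta$ is Hermitian, its Gram matrix on the $2k$ vectors has the form $\left(\begin{smallmatrix}0&G\\ G^*&*\end{smallmatrix}\right)$. This matrix is invertible and has an isotropic subspace of dimension $k$, so its signature is $(k,k)$. Therefore $\Delta$ has at least $k$ positive eigenvalues.
\end{proof}

\section{The Main Lemma}

For $i\in[n]$ and a real parameter $t$, set
$$B_i=(t-i)Z+X,\qquad C_i=Z-(t-i)X,\qquad s_i=\sqrt{(t-i)^2+1}.$$
The matrices $B_i,C_i,Y$ are traceless, Hermitian and linearly independent, and $C_i,Y$ anticommute with $B_i$. The real vectors
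$$e_i^\pm=(t-i\pm s_i,\ 1)^\top$$
are orthogonal eigenvectors of $B_i$, with eigenvalues $\pm s_i$. For $T\subset[n]$, let $e_T$ be the tensor product with factor $e_i^-$ for $i\in T$ and $e_i^+$ for $i\notin T$.

Consider the field $L=\CC(t)(s_1,\dots,s_n)$, whose elements we view as meromorphic functions near the real axis. The polynomials $(t-i)^2+1$ are squarefree and pairwise coprime, so no nonempty product of distinct ones is a square in $\CC(t)$. By Kummer theory, $L$ is a Galois extension of $\CC(t)$ of degree $2^n$. For each $R\subset[n]$ it has an automorphism $\sigma_R$ which changes the sign of $s_i$ exactly for $i\in R$. Thus $\sigma_R(e_T)=e_{T\sd R}$.

Let $\Delta$ be a nonzero complex matrix of size $2^n$, and put
$$\Delta(T,T')=e_T^\top\Delta e_{T'}\in L,\qquad
\Sigma=\{S\subset[n]:\ \Delta(\emptyset,S)\ne0\}.$$
The entries of $\Delta$ are fixed by $\sigma_T$, which therefore sends $\Delta(T,T')$ to $\Delta(\emptyset,T\sd T')$. Hence
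\begin{equation}\label{inv}
\Delta(T,T')\ne0\quad\Longleftrightarrow\quad T\sd T'\in\Sigma .
\end{equation}
Since the $e_T$ form a basis, $\Sigma$ is not empty. We call \emph{order} of $\Delta$ the least cardinality $\mu$ of a member of $\Sigma$. We denote by $\cS$ the family of members of $\Sigma$ of cardinality $\mu$.

For a weight $w\colon[n]\to\RR$, write $w(T)=\sum_{i\in T}w(i)$. Let $\cS_w$ be the family of members of $\cS$ of least weight. For $0\le a\le\mu$, let $\cF_a(w)$ be the family of sets of cardinality $a$ that are contained in some member of $\cS_w$.

\begin{lem}\label{ml}
Let $\Delta\in\cC_r$ be nonzero, of order $\mu$.

(i) We have $2^\mu\le2r$, that is, $\mu\le M$.

(ii) For every weight $w$ and every $a\le\mu$, the function $w$ takes at most $q=2r+1$ values on $\cF_a(w)$.
\end{lem}
\begin{proof}
Both claims are trivial for $\mu=0$, so assume $\mu\ge1$. We use Proposition \ref{block} in the following form. If $\Delta(T_\alpha,T_\beta)=0$ for all $\alpha,\beta\le k$, and the determinant of $(\Delta(T_\alpha,T'_\beta))$ is a nonzero element of $L$, then $k\le r$. Indeed, it suffices to evaluate at a real $t$ where the determinant does not vanish.

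(i) Fix $S\in\cS$ and $i_0\in S$. Let $T_\alpha$ run over the $2^{\mu-1}$ subsets of $S\setminus\{i_0\}$, and put $T'_\alpha=S\setminus T_\alpha$. Since $|T_\alpha\sd T_\beta|<\mu$, we have $\Delta(T_\alpha,T_\beta)=0$. The set $T_\alpha\sd T'_\beta$ equals $S$ for $\alpha=\beta$, and is a proper subset of $S$ otherwise. By \eqref{inv}, the matrix $(\Delta(T_\alpha,T'_\beta))$ is diagonal and invertible. So $2^{\mu-1}\le r$.

(ii) Let $\omega$ be the weight of the members of $\cS_w$. Taking complements inside these members, we see that $x\mapsto\omega-x$ is a bijection between the values of $w$ on $\cF_a(w)$ and those on $\cF_{\mu-a}(w)$. So we may assume $2a\le\mu$.

Take $T_1,\dots,T_k\in\cF_a(w)$ with $w(T_1)<\dots<w(T_k)$. If $2a=\mu$, assume moreover that $w(T_k)<\omega/2$. We claim that $k\le r$. The claim proves (ii): for $2a<\mu$ it leaves at most $r$ values, and for $2a=\mu$ it leaves at most $r$ values on each side of $\omega/2$.

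First we check that $\Delta(T_\alpha,T_\beta)=0$. Otherwise $T_\alpha\sd T_\beta\in\Sigma$, so this set has at least $\mu$ elements. This forces $2a=\mu$ and $T_\alpha\cap T_\beta=\emptyset$. Then $T_\alpha\cup T_\beta$ is a member of $\cS$ of weight less than $\omega$, which is impossible.

Now choose $S_\beta\in\cS_w$ containing $T_\beta$, and put $T'_\beta=S_\beta\setminus T_\beta$. Then $\Delta(T_\beta,T'_\beta)\neq0$ by \eqref{inv}. Suppose that $\Delta(T_\alpha,T'_\beta)\ne0$ for some $\alpha<\beta$. Since $|T_\alpha|+|T'_\beta|=\mu$, the two sets are disjoint and their union belongs to $\cS$. Its weight is $\omega+w(T_\alpha)-w(T_\beta)<\omega$, again impossible. Hence $(\Delta(T_\alpha,T'_\beta))$ is triangular and invertible, and the claim follows.
\end{proof}

To reach the entries indexed by $\cS$, we tilt the bases. For $\kappa=(\xi,\eta)\in\RR^n\times\RR^n$, let $P(t,\kappa)$ be the product basis given by
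$$A_i=B_i+\xi_iC_i+\eta_iY .$$
For this basis we have
\begin{equation}\label{expand}
F_J(t,\kappa):=\tr(\Delta A_J)=\sum_{U\subset S\subset J}\tau_{J,S,U}(t)\prod_{i\in S\setminus U}\xi_i\prod_{i\in U}\eta_i .
\end{equation}
Here $\tau_{J,S,U}=\tr(\Delta G_{J,S,U})$, where $G_{J,S,U}$ has factor $C_i$ on $S\setminus U$, factor $Y$ on $U$, factor $B_i$ on $J\setminus S$, and the identity outside $J$. Each $\tau_{J,S,U}$ is a polynomial in $t$ of degree at most $n$. No square roots occur in it.

\begin{lem}\label{coeff}
A set $S$ belongs to $\Sigma$ if and only if $\tau_{J,S,U}\ne0$ for some $U\subset S\subset J$.
\end{lem}
\begin{proof}
Over $L$, the identity and $B_i$ span the same space as $e_i^+(e_i^+)^\top$ and $e_i^-(e_i^-)^\top$. The matrices $C_i$ and $Y$ are independent and exchange the two eigenlines of $B_i$. So they span the same space as $e_i^+(e_i^-)^\top$ and $e_i^-(e_i^+)^\top$. Hence, for fixed $S$, the matrices $G_{J,S,U}$ span the same space as the matrices $e_{T\sd S}\,e_T^\top$, $T\subset[n]$. Since $\tr(\Delta e_{T\sd S}\,e_T^\top)=\Delta(T,T\sd S)$, we conclude by \eqref{inv}.
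\end{proof}

Let $N_J(t,\kappa)$ be the homogeneous part of degree $\mu$ in $\kappa$ of \eqref{expand}. By Lemma \ref{coeff}, only members of $\cS$ occur in the $N_J$, and each member occurs in at least one of them.

\begin{defn}
A finite set $\cK\subset\RR^{2n}$ is an \emph{$r$-test set} if, for every nonzero $\Delta\in\cC_r$, there are $J\subset[n]$ and $\kappa\in\cK$ such that $N_J(t,\kappa)$ is a nonzero polynomial in $t$.
\end{defn}

\begin{prop}\label{test}
Let $\cK$ be an $r$-test set. For every sufficiently small $\varepsilon>0$, the $(n+1)(M+1)|\cK|$ product bases
$$P(t,b\varepsilon\kappa),\qquad t\in\{0,\dots,n\},\quad b\in\{0,\dots,M\},\quad \kappa\in\cK,$$
form an $r$-identifying family.
\end{prop}
\begin{proof}
Otherwise there are a sequence $\varepsilon_\nu\to0$ and matrices $\Delta_\nu\in\cC_r$ of norm $1$, invisible for the corresponding families. Passing to a subsequence, the $\Delta_\nu$ converge to a nonzero $\Delta\in\cC_r$.

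Fix $J$, $t\in\{0,\dots,n\}$ and $\kappa\in\cK$. The polynomial $x\mapsto F_J(t,x\kappa)$ attached to $\Delta_\nu$ is divisible by $\prod_{b=0}^M(x-b\varepsilon_\nu)$. The remainder of a division by a monic polynomial depends continuously on the coefficients. Hence the polynomial attached to $\Delta$ is divisible by $x^{M+1}$.

The order $\mu$ of $\Delta$ is at most $M$, by Lemma \ref{ml}. So the coefficient $N_J(t,\kappa)$ of $x^\mu$ vanishes for $t=0,\dots,n$. Having degree at most $n$, it vanishes identically in $t$. This holds for all $J$ and all $\kappa\in\cK$, a contradiction.
\end{proof}

It remains to construct small test sets. If $\mu=0$, the $N_J$ do not depend on $\kappa$ and any point will do. So in the next two sections we only consider matrices of order $\mu\ge1$.

\section{Many qubits and bounded rank}

Let $w_0(i)=i$. This weight is injective on singletons. By Lemma \ref{ml} with $a=1$, the union $I$ of the members of $\cS_{w_0}$ satisfies
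\begin{equation}\label{few}
|I|=|\cF_1(w_0)|\le q .
\end{equation}
So one fixed weight reduces the problem to at most $2r+1$ qubits, although we do not know which ones.

\begin{thm}\label{bounded}
There is an $r$-identifying family of at most
$$(n+1)(Mn+1)(M+1)(4r+2)^M$$
product bases. In particular $m(n,r)=O(n^2)$ for every fixed $r$.
\end{thm}
\begin{proof}
We separate monomials by powers of primes, as in sparse interpolation \cite{BT}. Fix distinct primes $\pi_1,\dots,\pi_n,\pi'_1,\dots,\pi'_n$, and put $K=(2q)^M$. Let $\cK$ consist of the points
$$\xi_i=z^i\pi_i^k,\qquad\eta_i=z^i(\pi'_i)^k,\qquad
z\in\{1,\dots,Mn+1\},\quad k\in\{0,\dots,K-1\}.$$
By Proposition \ref{test}, it suffices to show that $\cK$ is an $r$-test set.

Let $\Delta\in\cC_r$ be nonzero, and let $S_0\in\cS_{w_0}$ have weight $\omega$. By Lemma \ref{coeff}, we can choose $J$ and $U_0$ with $\tau_{J,S_0,U_0}\neq0$. After the substitution, $N_J$ is a polynomial in $z$ of degree at most $Mn$, with coefficients in $\CC[t]$. Its coefficient of $z^\omega$ is
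$$\sum_{S\in\cS_{w_0},\ S\subset J}\ \sum_{U\subset S}\tau_{J,S,U}\,\theta_{S,U}^{\,k},
\qquad \theta_{S,U}=\prod_{i\in S\setminus U}\pi_i\prod_{i\in U}\pi'_i .$$
By \eqref{few}, the sum has at most $q^\mu2^\mu\le K$ terms. The numbers $\theta_{S,U}$ are distinct, and one of the coefficients is nonzero. By Vandermonde's determinant, the sum is nonzero for some $k<K$. For this $k$, the polynomial in $z$ is nonzero, so it cannot vanish at $Mn+1$ points.
\end{proof}

\section{Inductive bounds for states of any rank}\label{induct}

The constant in Theorem \ref{bounded} is $r^{O(\log r)}$. To improve it, we apply Lemma \ref{ml} for $a=1,2,4,\dots$, refining the weight at each step. Put $\ell=\lceil\log_2M\rceil$. Fix a prime $p$ with $q^6/2<p\le q^6$, and put $Q=Mp$.

We use two classical devices, perfect hashing \cite{FK} and the weights of Klivans and Spielman \cite{KS}. For a map $h\colon[n]\to\{0,\dots,q^2-1\}$ and $c\in\{0,\dots,p-1\}$, let $g_{h,c}(i)\in\{0,\dots,p-1\}$ be the residue of $c^{h(i)}$ modulo $p$, with $0^0=1$. Notice that
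\begin{equation}\label{digit}
0\le g_{h,c}(T)<Q\qquad\text{whenever }|T|\le M .
\end{equation}

\begin{lem}\label{hash}
(i) There is a family $\cH$ of at most $q\log_2(2n)$ maps $[n]\to\{0,\dots,q^2-1\}$ such that, on every set of at most $q$ elements, some $h\in\cH$ is injective.

(ii) Let $h$ be injective on $I$, and consider at most $q^2$ distinct subsets of $I$. Then for some $c$ their weights under $g_{h,c}$ are distinct.
\end{lem}
\begin{proof}
(i) A random map fails to be injective on a given set with probability at most $\binom q2/q^2<1/2$. There are at most $n^q$ nonempty sets to consider. So $\lfloor q\log_2n\rfloor+1$ independent maps work with positive probability.

(ii) The polynomials $\sum_{i\in T}x^{h(i)}\in\mathbb F_p[x]$ attached to the subsets are distinct, and have degree less than $q^2$. The number of points of $\mathbb F_p$ where some two of them agree is less than $\binom{q^2}2q^2<p$. Take any other point as $c$.
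\end{proof}

Given $h\in\cH$ and $c_1,\dots,c_\ell\in\{0,\dots,p-1\}$, define
\begin{equation}\label{weights}
w_0(i)=i,\qquad w_j=Q\,w_{j-1}+g_{h,c_j}\quad(1\le j\le\ell).
\end{equation}
By induction, $w_j(i)$ is a nonnegative integer smaller than $(n+1)Q^j$.

\begin{prop}\label{isolate}
Let $\Delta\in\cC_r$ be nonzero, of order $\mu\ge1$. There are $h\in\cH$ and $c_1,\dots,c_{\ell+1}$ such that $\cS_{w_\ell}$ has a single member $S_0$, and the subsets of $S_0$ have distinct weights under $g_{h,c_{\ell+1}}$.
\end{prop}
\begin{proof}
Choose $h\in\cH$ injective on the set $I$ of \eqref{few}. By \eqref{digit}, on sets of cardinality at most $M$ the weight $w_j$ compares first by $w_{j-1}$ and then by $g_{h,c_j}$. Hence, for any choice of the $c_j$,
$$\cS_{w_\ell}\subset\dots\subset\cS_{w_1}\subset\cS_{w_0}.$$
In particular, all the members of these families are subsets of $I$.

Put $a_j=\min(2^j,\mu)$. We choose the $c_j$ so that $w_j$ is injective on $\cF_{a_j}(w_j)$. This holds for $j=0$. Assume that it holds for $j-1$. Then Lemma \ref{ml} gives
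$$|\cF_{a_{j-1}}(w_{j-1})|\le q .$$
Since $a_{j-1}\le a_j\le2a_{j-1}$, every member of $\cF_{a_j}(w_{j-1})$ is a union of two members of $\cF_{a_{j-1}}(w_{j-1})$. So $\cF_{a_j}(w_{j-1})$ has at most $q^2$ members. By Lemma \ref{hash}, we can choose $c_j$ so that $g_{h,c_j}$, and hence $w_j$, is injective on it. As $\cF_{a_j}(w_j)\subset\cF_{a_j}(w_{j-1})$, the induction is complete.

Now $a_\ell=\mu$, because $\mu\le M\le2^\ell$. Thus $w_\ell$ is both injective and constant on $\cF_\mu(w_\ell)=\cS_{w_\ell}$, which must have a single member $S_0$. Finally, $S_0\subset I$ has $2^\mu\le2r\le q^2$ subsets, and Lemma \ref{hash} provides $c_{\ell+1}$.
\end{proof}

\begin{thm}\label{anyrank}
For all $n,r\ge1$ there is an $r$-identifying family of at most
$$(n+1)^2\log_2(2n)\,(2r+1)^{13\ell+16}$$
product bases. The same number is an upper bound for $m(n,r)$.
\end{thm}
\begin{proof}
Put $D=M(n+1)Q^{\ell+1}$. Let $\cK$ consist of the points
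\begin{equation}\label{points}
\xi_i=z^{Qw_\ell(i)},\qquad\eta_i=z^{Qw_\ell(i)+g(i)},\qquad g=g_{h,c_{\ell+1}},
\end{equation}
for all $h\in\cH$, all $c_1,\dots,c_{\ell+1}\in\{0,\dots,p-1\}$ and all $z\in\{1,\dots,D\}$.

Let $\Delta\in\cC_r$ be nonzero, of positive order. Take $h$, the $c_j$ and $S_0$ as in Proposition \ref{isolate}, and put $\omega=w_\ell(S_0)$. By Lemma \ref{coeff}, choose $J$ and $U_0$ with $\tau_{J,S_0,U_0}\ne0$. The substitution \eqref{points} turns $N_J$ into
$$\sum_{S\in\cS,\ S\subset J}\ \sum_{U\subset S}\tau_{J,S,U}\ z^{\,Qw_\ell(S)+g(U)},$$
a polynomial in $z$ of degree less than $D$. The exponents with $S=S_0$ are distinct and smaller than $Q(\omega+1)$. Those with $S\neq S_0$ are at least $Q(\omega+1)$. So the term indexed by $(S_0,U_0)$ does not cancel, and the polynomial is nonzero at some $z\in\{1,\dots,D\}$. Hence $\cK$ is an $r$-test set.

Proposition \ref{test} gives an $r$-identifying family of size at most
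$$(n+1)(M+1)\,|\cH|\,p^{\ell+1}D=(n+1)^2\,|\cH|\,(M+1)M^{\ell+2}p^{2\ell+2}.$$
We conclude by $M+1\le q$, $|\cH|\le q\log_2(2n)$ and $p\le q^6$.
\end{proof}

\section{General bases}

Our families are special, but their existence gives information on almost all families. We choose each basis of $\CC^2$ independently, according to the Haar measure.

\begin{thm}\label{general}
Let $m$ be at least one of the two bounds of Theorems \ref{bounded} and \ref{anyrank}, computed with $2r$ in place of $r$. Then almost every family of $m$ product bases separates all the states of rank at most $r$ from each other.
\end{thm}
\begin{proof}
Let $V$ be the complex vector space of $m\times n$ arrays $(A_{k,i})$ of traceless $2\times2$ matrices. Let $W$ be the projective variety of matrices of size $2^n$ and rank at most $2r$. The equations $\tr(\Delta A_{k,J})=0$, for all $k$ and $J$, define a closed subset of $W\times V$. Since $W$ is projective, its image $V'\subset V$ is Zariski closed.

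There is a $2r$-identifying family of $m$ bases, repetitions being allowed, so $V'\ne V$. The Hermitian arrays are a real form of $V$, hence they meet $V'$ in a null set. The eigenbases of Gaussian traceless Hermitian matrices are Haar distributed, and the claim follows.
\end{proof}

\section{Lower bounds and the real case}

Write $b_j=\sum_{i\le j}\binom ni$.

\begin{thm}\label{lower}
Let $j\ge0$. A family of product bases which separates the states of rank at most $2b_j$ from each other has at least $b_{2j+1}$ members.

As a consequence, for fixed $j$ and $r=2b_j$ we have $m(n,r)=\Omega(nr^2)$ as $n\to\infty$. There are no constants $C$ and $\delta>0$ with $m(n,r)=O(n^Cr^{2-\delta})$.
\end{thm}
\begin{proof}
Let $E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. For $T\subset[n]$, let $E_T$ be the tensor product with factor $Z$ on $T$ and factor $E$ elsewhere. These matrices are independent, so those with $|T|\le2j+1$ span a space $\Lambda$ of dimension $b_{2j+1}$.

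All the factors are traceless, hence $\tr(E_TA_J)=0$ whenever $J\neq[n]$. So invisibility for one product basis is a single linear condition on $\Lambda$. If there are fewer than $b_{2j+1}$ bases, some nonzero $\Gamma\in\Lambda$ is invisible.

Label a row by the set $R$ of qubits where its binary index is $1$, and a column by the set $R'$ of qubits where its binary index is $0$. The entry $(R,R')$ of $E_T$ is zero unless $T$ is the disjoint union of $R$ and $R'$. So every nonzero entry of $\Gamma$ has $|R|\le j$ or $|R'|\le j$, and $\Gamma$ has rank at most $2b_j$.

After multiplying $\Gamma$ by a scalar, we may assume that $\Delta=\Gamma+\Gamma^*$ is nonzero. It is Hermitian, traceless and invisible. Its form vanishes on $\ker\Gamma$, so it has at most $2b_j$ eigenvalues of each sign. The positive and negative parts of $\Delta$, divided by their common trace, are distinct states of rank at most $2b_j$ with the same outcome probabilities.

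For fixed $j$, the numbers $2b_j$ and $b_{2j+1}$ have orders $n^j$ and $n^{2j+1}$. This gives the second assertion. The last one follows by taking $j>C/\delta$.
\end{proof}

For real pure states no tilt is needed, and the curve alone gives the exact answer.

\begin{prop}\label{real}
The $n+1$ real product bases $P(t,0)$, $t=0,\dots,n$, separate the real pure states of $n$ qubits from each other. No $n$ real product bases do.
\end{prop}
\begin{proof}
Let $\psi\ne\pm\varphi$ be real unit vectors and $\Delta=\psi\psi^\top-\varphi\varphi^\top$. As usual in real phase retrieval \cite{BCE}, we factor
$$\Delta(\emptyset,\emptyset)=\big(e_\emptyset^\top(\psi-\varphi)\big)\big(e_\emptyset^\top(\psi+\varphi)\big).$$
If $e_\emptyset^\top v=0$ in $L$ for a constant vector $v$, the automorphisms $\sigma_T$ give $e_T^\top v=0$ for all $T$, so $v=0$. Thus both factors are nonzero and $\emptyset\in\Sigma$. By Lemma \ref{coeff}, some $F_J(t,0)$ is a nonzero polynomial of degree at most $n$. It cannot vanish at all of $t=0,\dots,n$.

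Conversely, take $n$ real product bases. Let $\{u_k,v_k\}$ be the basis that the $k$-th of them uses on the $k$-th qubit, and put $u=\bigotimes u_k$, $v=\bigotimes v_k$. Every vector of every basis is orthogonal to $u$ or to $v$. So the distinct states given by $(u\pm v)/\sqrt2$ have the same outcome probabilities.
\end{proof}

\begin{rem}
The last construction also applies to complex bases. Hence, for every fixed $r$, we have $n+1\le m(n,r)\le c(r)n^2$.
\end{rem}

\section{The list of bases}

The family of Theorem \ref{anyrank} is obtained as follows.

\begin{enumerate}
\item Choose the prime $p$ and the family $\cH$ of Section \ref{induct}.
\item For every $h\in\cH$ and all $c_1,\dots,c_{\ell+1}$, form the weights \eqref{weights} and the points $(\xi,\eta)$ of \eqref{points}.
\item For each of these points, each $t\in\{0,\dots,n\}$ and each $b\in\{0,\dots,M\}$, measure the $i$-th qubit in the eigenbasis of
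$$B_i+b\varepsilon(\xi_iC_i+\eta_iY).$$
\item A state of rank at most $r$ is then the only positive semidefinite matrix with the observed probabilities, so it is the solution of a semidefinite feasibility problem.
\end{enumerate}

The number $\varepsilon$ comes from a compactness argument. It can be avoided by taking $\varepsilon=1$ and $b\in\{0,\dots,n\}$, since $x\mapsto F_J(t,x\kappa)$ has degree at most $n$. This replaces the factor $M+1$ of Proposition \ref{test} by $n+1$. With the test set of Theorem \ref{bounded}, one gets in this way a completely explicit family of $O(n^3)$ bases for every fixed rank.

\end{document}
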